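# Analytic bounds on the freeze-in mechanism for scotogenic singlet dark matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically a scotogenic framework in which a scalar or fermion singlet is produced by freeze-in. This framework has so far been explored through a random scan that did not fit neutrino data. We construct couplings that reproduce the oscillation data and the measured relic density together, while respecting the limits from lepton flavour violation and nucleosynthesis. For fermion dark matter, we solve the neutrino constraints exactly with the feeble couplings as input. We then bound the largest radiative lepton decay rate from above and from below, for every choice of the complex Casas-Ibarra angle and of the phases. If a triplet is the next-to-lightest odd particle, this rate and the triplet lifetime obey an inequality that contains no unknown coupling.

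## 1 Introduction

Two observations call for physics beyond the Standard Model (SM). The first is the dark matter (DM) relic density, $\Omega_{\rm CDM}h^2\simeq0.12$ [1]. The second is neutrino oscillations. For normal ordering, which we assume throughout, the best-fit values are [2]

$$
\begin{gathered}
\Delta m^2_{21}=7.49\cdot10^{-5}\,{\rm eV}^2,\qquad \Delta m^2_{31}=2.51\cdot10^{-3}\,{\rm eV}^2,\\
\sin^2\theta_{12}=0.308,\qquad \sin^2\theta_{23}=0.470,\qquad \sin^2\theta_{13}=0.02215 .
\end{gathered}\tag{1}
$$

We leave all phases free and impose $m_{\rm tot}=m_1+m_2+m_3\le0.072$ eV [3].

Scotogenic models [4] address both observations. Fields that are odd under a $\mathbb Z_2$ symmetry generate neutrino masses at one loop, and the lightest of them is stable. If it is a gauge singlet, it can be a "Feebly Interacting Massive Particle" (FIMP) produced by freeze-in [5].

De Noyers and Herrmann [6] examined this possibility in a model with a scalar singlet, a scalar doublet, a fermion singlet and two fermion triplets. In their scan, about 90% of the scalar FIMP points and 19% of the fermion FIMP points lie below the Planck value, and most points respect the limits on lepton flavour violation (LFV). The scan does not impose Eq. (1), and late decays of the next-to-lightest odd particle (NLOP) are not discussed. A Casas-Ibarra parametrization [7] adapted to the fermion FIMP is left as an open task.

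The closest other work concerns the minimal scotogenic model. Molinaro, Yaguna and Zapata [8] computed the freeze-in yield with Boltzmann statistics and included the superWIMP contribution [9] from NLOP decays. They noted that the FIMP nearly decouples from the neutrino masses, and they identified a tension between the lifetime of a fermionic NLOP and $\mu\to e\gamma$. Their argument uses typical coupling values, a real Casas-Ibarra angle and a contact approximation for the width. Collider signatures and low reheating temperatures were studied in Refs. [10] and [11], with the same approximation for the width.

In the present work, we impose the oscillation data on the model of Ref. [6] and derive bounds that hold for all couplings compatible with them. To our knowledge, the following results are new:

- the series for the relic density with full quantum statistics, Eqs. (14), (19) and (23);
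- the exact solution of the neutrino constraints for prescribed FIMP couplings, Eqs. (25) and (27);
- the two-sided LFV bound, Eq. (31);
- the inequality between LFV and the triplet lifetime, Eq. (38).

The lower LFV bounds build on an identity that Ibarra used in the supersymmetric seesaw [12].

Sec. 2 introduces the model, and Sec. 3 derives the relations common to both DM candidates. The scalar and the fermion FIMP are treated in Sec. 4, and we conclude in Sec. 5.

## 2 The model Lagrangian and mass spectrum

The $\mathbb Z_2$-odd fields are a real scalar singlet $S$, a scalar doublet $\eta$ with the gauge charges of the Higgs doublet $H$, a Majorana singlet $F$, and two Majorana triplets $\Sigma_{1,2}$.

### 2.1 Scalar sector

Besides mass terms and self-couplings, the potential contains

$$
V\supset\tfrac12\lambda_SS^2|H|^2+\tfrac12\lambda_{S\eta}S^2|\eta|^2+\lambda_\eta|\eta|^2|H|^2+\lambda'_\eta|\eta^\dagger H|^2+\Big[\tfrac12\lambda''_\eta(\eta^\dagger H)^2+\kappa S\eta^\dagger H+{\rm h.c.}\Big].\tag{2}
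$$

Only $H$ has a vacuum expectation value, $v\simeq246$ GeV. We evaluate each amplitude at leading order in $v/M_\eta$, so that the doublet components share the mass $M_\eta$ and SM particles are massless. We also take $\kappa^2\ll|\lambda''_\eta|M_\eta^2$, so that $S$ does not affect the neutrino masses. This is a real restriction only for the fermion FIMP.

### 2.2 Fermion sector and interaction terms

We label the fermions by $k=F,1,2$, with masses $M_k$ and $x_k=M_k^2/M_\eta^2$. Their interactions are

$$
-\mathcal L\supset g_F^\alpha\,F\,(\eta\cdot L_\alpha)+\sum_{j=1,2}g_j^\alpha\,\Sigma_j^a\,(\eta\cdot\sigma^aL_\alpha)+{\rm h.c.}\tag{3}
$$

With this normalization, $\Sigma_j^0$ couples with the same strength as a singlet. Each $g_k$ is a flavour vector with norm $|g_k|$. The one-loop neutrino mass matrix is [4,10,13]

$$
\mathcal M_\nu=\sum_ka_ka_k^T,\qquad a_k=\sqrt{\Lambda_k}\,g_k,\qquad \Lambda_k=\frac{\lambda''_\eta v^2M_k}{32\pi^2M_\eta^2}\,I(x_k),\tag{4}
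$$

where, with $D_x=1-y+xy$,

$$
I(x)=\int_0^1dy\,\frac{1-y}{D_x}=\frac{1-x+x\ln x}{(1-x)^2}.
$$

## 3 Constraints and analytical setup

We denote the FIMP mass by $m$ and set $r=m/M_\eta$. Numerical constants refer to the mass ranges of Ref. [6]: $m\ge200$ GeV, with all other odd masses between $2m$ and $3m$. Hence $1/3\le r\le1/2$, and $4/9\le x_k\le9/4$ for every fermion other than the FIMP. We call $M_{\min}$ and $M_{\max}$ the smallest and largest mass among these fermions. All numbers follow from the formulas shown, and no scan is performed.

### 3.1 Neutrino data

Let $\tilde m_k=|a_k|^2$. The triangle inequality for the trace norm, applied to Eq. (4), gives $m_{\rm tot}\le\sum_k\tilde m_k$. We therefore define

$$
\Delta=\frac{\sum_k\tilde m_k}{m_{\rm tot}}\ge1,\qquad\xi=\frac{|\lambda''_\eta|}{\Delta}.\tag{5}
$$

The quantity $\Delta$ measures cancellations in $\mathcal M_\nu$ and equals one for a real Casas-Ibarra matrix. Since $\sqrt x\,I(x)\ge\frac23I(9/4)>0.245$, the couplings of the fermions other than the FIMP satisfy

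$$
\sum_k|g_k|^2\le\frac{1.6\cdot10^{-9}}{\xi}\,\frac{M_\eta}{\rm TeV}.\tag{6}
$$

### 3.2 Lepton flavour violation

Let $B_{\alpha\beta}={\rm BR}(\ell_\alpha\to\ell_\beta\gamma)/{\rm BR}(\ell_\alpha\to\ell_\beta\nu\bar\nu)$. The standard one-loop result [14] is

$$
B_{\alpha\beta}=\frac{3\alpha_{\rm em}}{32\pi}\frac{v^4}{M_\eta^4}|A_{\alpha\beta}|^2,\qquad A=\sum_kf_k\,g_kg_k^\dagger .\tag{7}
$$

A neutral fermion contributes $\int_0^1dy\,y(1-y)^2/D_x$ to $f_k$, so that $0<f_F\le I/4$. The charged component of a triplet adds $-2\int_0^1dy\,y^2(1-y)/D_x$. Thus $f_j=-J(x_j)$, with

$$
J(x)=\int_0^1dy\,\frac{y(1-y)(3y-1)}{D_x}=\frac{1+4x-5x^2+2x(2+x)\ln x}{2(1-x)^4}.\tag{8}
$$

We need two properties of $J$. First, $J>0$. Indeed, $(1-y)(3y-1)$ integrates to zero and changes sign once, from negative to positive, while $y/D_x$ is increasing.

Second, $J/I$ is non-increasing. Fix $x_0$, set $c_0=J(x_0)/I(x_0)>0$, and consider

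$$
c_0I(x)-J(x)=\int_0^1dy\,\frac{(1-y)(c_0+y-3y^2)}{D_{x_0}}\cdot\frac{D_{x_0}}{D_x}.
$$

The first factor integrates to zero and changes sign once, from positive to negative. For $x>x_0$ the second factor decreases with $y$, so the integral is non-negative. Evaluating $J/I$ at the two endpoints gives

$$
0.109<J/I<0.234\qquad{\rm for}\quad4/9\le x\le9/4.\tag{9}
$$

Let us now introduce

$$
\mathcal T=\sqrt{\frac{3\alpha_{\rm em}}{32\pi}}\frac{v^2}{M_\eta^2}\sum_k|f_k||g_k|^2=\sqrt{96\pi^3\alpha_{\rm em}}\sum_k\frac{|f_k|}{I(x_k)}\frac{\tilde m_k}{|\lambda''_\eta|M_k},\tag{10}
$$

where the second form uses Eq. (4). The term of a fermion FIMP is negligible (see Sec. 4.2). For $\alpha\ne\beta$ we have $|g_k^\alpha g_k^\beta|\le|g_k|^2/2$, and therefore $\sqrt{B_{\alpha\beta}}\le\mathcal T/2$. With $|f_k|\le I/4$, this yields

$$
B_{\alpha\beta}\le\frac{3\pi^3\alpha_{\rm em}}{2}\left(\frac{m_{\rm tot}}{\xi M_{\min}}\right)^2\le\frac{1.1\cdot10^{-26}}{\xi^2}.\tag{11}
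$$

Consequently, *every* point with $\xi\ge5\cdot10^{-7}$ satisfies the limit ${\rm BR}(\mu\to e\gamma)<1.5\cdot10^{-13}$ [15]. It also stays below the MEG II design sensitivity of $6\cdot10^{-14}$.

### 3.3 Freeze-in production

We assume radiation domination with $g_*=106.75$, a reheating temperature far above all masses, and no initial FIMP abundance. The other odd fields are in equilibrium, and FIMP self-interactions are negligible.

Quantum statistics is usually included numerically [16,17], but here the thermal integrals can be done explicitly. Consider a boson with mass $M$ and momentum $P$, decaying with width $\Gamma$ into the FIMP and a massless bath particle with momentum $p$. If $w$ is the four-velocity of the bath, the statistical factor is

$$
f(P)\,[1\pm f(p)]=\sum_{n\ge1,\,j\ge0}(\pm1)^j\,e^{-w\cdot(nP+jp)/T},
$$

where the upper sign refers to a bosonic daughter. The vector in the exponent has the fixed invariant mass $M_{nj}^2=M^2\,n\,[n+j(1-r^2)]$, with $r=m/M$.

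By Lorentz invariance, the integral over $P$ at fixed $w$ equals $M^2$ times the integral over $w$ at fixed $P$. For a timelike vector $\ell$ of mass $M_{nj}$, one has $\int d^3w\,e^{-w\cdot\ell/T}/(2w^0)=2\pi TK_1(M_{nj}/T)/M_{nj}$. The production rate per volume is then

$$
\gamma(T)=\frac{\Gamma M^3T}{2\pi^2}\sum_{n,j}(\pm1)^j\frac{K_1(M_{nj}/T)}{M_{nj}}.\tag{12}
$$

The yield is $Y=\int dT\,\gamma/(\mathsf s\mathsf HT)$, with entropy density $\mathsf s=2\pi^2g_*T^3/45$ and expansion rate $\mathsf H=1.66\sqrt{g_*}\,T^2/M_{\rm Pl}$. Because $\int_0^\infty dz\,z^3K_1(z)=3\pi/2$, each term integrates to a multiple of $M_{nj}^{-5}$, and the series converges absolutely. Using $\Omega h^2=2.744\cdot10^8\,Y\,m/{\rm GeV}$, each parent state contributes

$$
\Omega_{\rm FI}h^2=4\pi\mathcal K\,\frac{m\Gamma}{M^2}\,Q_\pm(r),\qquad\mathcal K=7.9\cdot10^{22},\tag{13}
$$

$$
Q_\pm(r)=\sum_{n\ge1,\,j\ge0}\frac{(\pm1)^j}{\big(n\,[n+j(1-r^2)]\big)^{5/2}}.\tag{14}
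$$

The first term reproduces the Boltzmann result of Ref. [5]. The $j=0$ terms sum to $\zeta(5)=1.037$, in agreement with the 3.5% enhancement found numerically for a bosonic parent [16].

The sum over $j$ is proportional to $\int_0^\infty dz\,z^{3/2}e^{-nz}/(1\mp e^{-(1-r^2)z})$, so both functions are monotonic in $r$. Between $r=1/3$ and $r=1/2$, $Q_+$ rises from 1.49 to 1.62, while $Q_-$ falls from 0.875 to 0.847.

Thermal masses and gauge scatterings [17,18] are not included. They can shift the yield by some tens of percent, especially where Bose enhancement is large. All numerical bounds that use $\mathcal K$ inherit this uncertainty.

### 3.4 Late decays

Each NLOP that survives freeze-out eventually produces one FIMP, so that [8,9]

$$
\Omega_{\rm CDM}h^2=\Omega_{\rm FI}h^2+\frac{m}{M_{\rm NLOP}}\,\Omega_{\rm NLOP}h^2 .\tag{15}
$$

For a doublet NLOP we use the standard inert-doublet estimate [19]. The effective $s$-wave cross-section is $N/(512\pi M_\eta^2)$, where

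$$
N=0.87+8(\lambda_\eta^2+\lambda_\eta\lambda'_\eta+\lambda_\eta'^2)+12\lambda_\eta''^2
$$

and $0.87$ is the gauge contribution. The observed density is reached near 0.55 TeV in the pure gauge limit. Therefore

$$
\Omega_{\rm CDM}h^2\simeq\Omega_{\rm FI}h^2+0.12\,\frac{mM_\eta}{M_0^2},\qquad M_0\simeq0.55\,{\rm TeV}\sqrt{N/0.87}.\tag{16}
$$

The scale $M_0$ is an estimate, which omits Sommerfeld effects and coannihilation with other multiplets. It enters none of our LFV bounds and none of our bounds on fermion lifetimes.

Eq. (16) requires

$$
mM_\eta\lesssim M_0^2 .\tag{17}
$$

This means $m\lesssim0.4$ TeV for small quartic couplings, and $m\lesssim2.5$ TeV for quartic couplings up to one. The mass independence reported in Ref. [6] thus holds for the freeze-in term only.

If doublet decays dominate the freeze-in term, Eq. (13) with four parent states fixes the lifetime of a doublet NLOP,

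$$
\tau_\eta=0.022\,{\rm s}\;\,r\,Q_\pm(r)\;\frac{\rm TeV}{M_\eta}\;\frac{0.12}{\Omega_{\rm FI}h^2}.\tag{18}
$$

Following Refs. [8,11], we regard lifetimes below 1 s as safe for Big Bang nucleosynthesis (BBN). Longer lifetimes may be allowed, depending on the abundance and the decay products [20]. We therefore state our results as bounds on the lifetime itself.

## 4 Results and discussion

### 4.1 Scalar Feebly Interacting Massive Particle

The singlet $S$ is produced in the decay $\eta\to SH$, with width $\Gamma=\kappa^2(1-r^2)/(16\pi M_\eta)$ for each of the four doublet states. It is also produced in $XX^\dagger\to SS$ with $X=H,\eta$, through the coupling $\lambda=\lambda_S,\lambda_{S\eta}$.

For these scatterings, we treat the initial pair as a parent of mass $\sqrt s$. The quantity $2M\Gamma$, summed over states, is replaced by $\int ds\,\lambda^2\beta_X\beta_S/(64\pi^3)$, where the $\beta$'s are centre-of-mass velocities. Expanding the two Bose distributions gives $M_{nj}^2=njs+(n-j)^2M_X^2$ with $n,j\ge1$. The result is

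$$
\Omega_{\rm FI}h^2=\mathcal K\left[\frac{\kappa^2}{M_\eta^2}\,r(1-r^2)\,Q_+(r)+\frac{\zeta(5/2)^2\,\lambda_S^2+r\,Q_\eta(r)\,\lambda_{S\eta}^2}{128\pi}\right],\tag{19}
$$

$$
Q_\eta(r)=\frac4\pi\int_0^1dy\,\sqrt{(1-y^2)(1-r^2y^2)}\sum_{n,j\ge1}\Big[nj+\tfrac14(n-j)^2y^2\Big]^{-5/2}.
$$

The four real components of $H$ contribute equally to the $\lambda_S$ term. This explains the shares of 50%, 25% and 25% found in Ref. [6] for the $WW$, $ZZ$ and $hh$ initial states.

Acting alone, $\lambda_S$ and $\kappa$ saturate the Planck value at

$$
|\lambda_S|\simeq1.8\cdot10^{-11}\qquad{\rm and}\qquad|\kappa|\simeq(1.6-1.9)\cdot10^{-12}\,M_\eta ,\tag{20}
$$

respectively. Note that Ref. [6] takes $|\kappa|\le10^{-10}$ GeV, well below this value. In that range, the width above gives a doublet NLOP a lifetime of at least 1.7 s.

We can now construct viable points. Take any spectrum with a doublet NLOP and $mM_\eta\le M_0^2/2$, and proceed as follows.

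1. Choose positive self-couplings, $|\lambda''_\eta|\ge10^{-3}$, $\lambda'_\eta\le0$, $\lambda_\eta\ge|\lambda'_\eta|+|\lambda''_\eta|$ and $\lambda_S=\lambda_{S\eta}=0$. The potential is then bounded from below, and the NLOP is neutral.
2. Obtain the $g_k$ from the Casas-Ibarra formula [7] with a generic real orthogonal matrix. Eq. (1) holds, and $\xi=|\lambda''_\eta|$.
3. Fix the trilinear coupling by

$$
\kappa^2=\frac{0.12\,M_\eta^2\,(1-mM_\eta/M_0^2)}{\mathcal K\,r(1-r^2)\,Q_+(r)}.\tag{21}
$$

Eq. (16) then gives the observed relic density, Eq. (18) gives $\tau_\eta<0.1$ s, and Eq. (11) gives $B_{\alpha\beta}\le1.1\cdot10^{-20}$. The rates of $\mu\to3e$ and $\mu-e$ conversion are at most of order $(|g_k|^2v^2/16\pi^2M_\eta^2)^2$. By Eq. (6) this is below $10^{-17}$, far under the present limits.

Let us finally consider a fermionic NLOP $k$. It decays through a virtual doublet of squared mass $t$, with width

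$$
\Gamma_0=\int_{m^2}^{M_k^2}\frac{dt}{\pi}\,\frac{|g_k|^2M_k}{8\pi}\Big(1-\frac t{M_k^2}\Big)^2\frac{\sqrt t\,\Gamma_\eta(t)}{(M_\eta^2-t)^2}.\tag{22}
$$

Here $\Gamma_\eta(t)$ is the doublet width into the FIMP, evaluated at mass $\sqrt t$. Since $1-t/M_k^2\le1-t/M_\eta^2$, we have $\Gamma_0\le|g_k|^2\kappa^2/(128\pi^3M_\eta)$.

The mixing angle $\theta=\kappa v/(M_\eta^2-m^2)$ also opens the mode $S\nu$. Its width, $|g_k|^2\theta^2M_k(1-m^2/M_k^2)^2/(32\pi)$, is at most $4\pi^2v^2/M_\eta^2<15$ times the previous bound. With Eqs. (6) and (20), every $\kappa$ allowed by Planck then gives

$$
\tau_k\ge2\cdot10^7\,{\rm s}\;\,\xi\,({\rm TeV}/M_\eta)^2.
$$

A fermionic NLOP can thus decay before BBN only for very small $\xi$.

### 4.2 Fermion Feebly Interacting Massive Particle

**Relic density.** Each doublet state decays into $F$ and a lepton with width $\Gamma=|g_F|^2M_\eta(1-r^2)^2/(16\pi)$. Eq. (13) becomes

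$$
\Omega_{\rm FI}h^2=\mathcal K\,|g_F|^2\,r(1-r^2)^2\,Q_-(r).\tag{23}
$$

The function of $r$ lies between 0.222 and 0.251. Whatever the NLOP, the Planck value therefore requires

$$
|g_F|^2\le6.9\cdot10^{-24}.\tag{24}
$$

The geometric mean of the three couplings is then at most $|g_F|/\sqrt3\simeq1.5\cdot10^{-12}$. This accounts for the edge near $10^{-12}$ observed in Ref. [6].

**Exact solution of the neutrino constraints.** Since the relic density fixes $|g_F|$, we want $g_F$ to be an input. Let $U$ be the mixing matrix without Majorana phases. We require $U^T\mathcal M_\nu U=\hat m={\rm diag}(\hat m_1,\hat m_2,\hat m_3)$, where $|\hat m_i|=m_i$ and the phases of $\hat m_{2,3}$ are chosen freely. Define

$$
c=U^Ta_F,\qquad\sigma=\frac{c_2^2}{\hat m_2}+\frac{c_3^2}{\hat m_3},\qquad\epsilon=\frac{|c|^2}{\sqrt{\Delta m^2_{21}}},
$$

so that $|\sigma|\le\epsilon$. We assume only $\epsilon<1/2$.

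The two triplets must supply the matrix $\hat m-cc^T$. Its determinant, $\hat m_2\hat m_3[\hat m_1(1-\sigma)-c_1^2]$, must therefore vanish:

$$
\hat m_1=\frac{c_1^2}{1-\sigma}.\tag{25}
$$

The right-hand side depends on $m_1$ through $m_{2,3}$, with $|d\sigma/dm_1|\le|c|^2/\Delta m^2_{21}$. The map $m_1\mapsto|c_1|^2/|1-\sigma|$ thus has Lipschitz constant at most $\epsilon^2/(1-\epsilon)^2<1$ on $[0,\infty)$. Hence Eq. (25) has exactly one solution, which fixes the lightest mass and its phase.

To find the triplet couplings, set $q_1=\sqrt{1-\sigma}$ with positive real part, $q_{2,3}=c_{2,3}/\sqrt{\hat m_{2,3}}$, and $\sqrt{\hat m_1}=c_1/q_1$. Then $c=\sqrt{\hat m}\,q$ and $q^Tq=1$.

With $e_i$ the unit vectors, the reflection $R=1-(e_1+q)(e_1+q)^T/(1+q_1)$ satisfies $RR^T=1$ and $Re_1=-q$. It follows that

$$
\hat m-cc^T=b_2b_2^T+b_3b_3^T,\qquad b_i=\sqrt{\hat m}\,Re_i=\sqrt{\hat m}\left[e_i-\frac{q_i\,(e_1+q)}{1+q_1}\right].\tag{26}
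$$

This matrix has rank two, because its lower $2\times2$ block has determinant $\hat m_2\hat m_3(1-\sigma)\neq0$. Any other decomposition into two vectors spans the same plane, and so differs by a complex orthogonal $2\times2$ matrix. All solutions are therefore

$$
g_1=\frac{U^*(b_2\cos z+b_3\sin z)}{\sqrt{\Lambda_1}},\qquad g_2=\pm\frac{U^*(b_3\cos z-b_2\sin z)}{\sqrt{\Lambda_2}},\qquad z\in\mathbb C.\tag{27}
$$

This completes the task left open in Ref. [6]. The derivation holds for arbitrary non-zero $\Lambda_k$, so it also applies with exact loop functions and large $\kappa$.

For $|\lambda''_\eta|\le1$, Eq. (24) implies $\epsilon<2\cdot10^{-13}$ and, at one loop, $m_1<2\cdot10^{-15}$ eV. This quantifies the decoupling noted in Ref. [8]. From here on we drop terms of order $\epsilon$. Eq. (27) then takes the known two-generation form [12], with $m_{\rm tot}=58.8$ meV, $\Delta=\cosh(2\,{\rm Im}\,z)$ and $\tilde m_{1,2}\ge m_2$.

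**Viable points.** Take a doublet NLOP with $mM_\eta\le M_0^2/2$, and quartic couplings as in Sec. 4.1. Choose $g_F$ in any flavour direction, with

$$
|g_F|^2=\frac{0.12\,(1-mM_\eta/M_0^2)}{\mathcal K\,r(1-r^2)^2\,Q_-(r)},\tag{28}
$$

and use Eq. (27) with real $z$. These points reproduce the oscillation data and the relic density. They have $\tau_\eta<0.05$ s and satisfy the same LFV bounds as in the scalar case.

**Lower bound on lepton flavour violation.** Ref. [6] associates freeze-in with suppressed LFV. We now show that a feeble $g_F$ in fact prevents the radiative decays from vanishing together.

Eq. (27) gives $\sum_\alpha U_{\alpha1}g_j^\alpha=0$, and hence $\sum_\alpha U_{\alpha1}A_{\alpha\beta}=0$. This is the analogue of the identity in Ref. [12]. It implies $|U_{\beta1}||A_{\beta\beta}|\le\sum_{\alpha\ne\beta}|U_{\alpha1}||A_{\alpha\beta}|$.

Because $J>0$, the two triplets cannot cancel on the diagonal, so $\sum_\beta|A_{\beta\beta}|=\sum_jJ(x_j)|g_j|^2$. Dividing the previous inequality by $|U_{\beta1}|$ and summing over $\beta$ gives

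$$
\mathcal T\le\sum_{\alpha>\beta}\left(\left|\frac{U_{\alpha1}}{U_{\beta1}}\right|+\left|\frac{U_{\beta1}}{U_{\alpha1}}\right|\right)\sqrt{B_{\alpha\beta}}.\tag{29}
$$

For the angles of Eq. (1), $|U_{e1}|=0.823$. As the Dirac phase varies, $(|U_{\mu1}|,|U_{\tau1}|)$ runs from $(0.319,0.471)$ to $(0.489,0.290)$. The sum of the three coefficients grows with the difference between these two moduli, and it equals 7.4 and 7.7 at the endpoints. Writing $B_{\max}$ for the largest of the three ratios, we obtain

$$
\mathcal T/8\le\sqrt{B_{\max}}\le\mathcal T/2.\tag{30}
$$

With Eqs. (9) and (10), this becomes

$$
\boxed{\;\frac{3\pi^3\alpha_{\rm em}}{200}\left(\frac{m_{\rm tot}}{\xi M_{\max}}\right)^2\le B_{\max}\le\frac{3\pi^3\alpha_{\rm em}}{2}\left(\frac{m_{\rm tot}}{\xi M_{\min}}\right)^2\;}\tag{31}
$$

for all complex $z$ and all phases. The two sides differ by a factor of at most 15 in amplitude. The size of LFV is thus set by $\xi$ and the triplet masses.

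For large $\Delta$, the decay $\mu\to e\gamma$ is bounded from below on its own. Let $d_j=J(x_j)/|\Lambda_j|$, for which Eq. (9) gives $d_{\max}/d_{\min}<3.23$. The determinant of the $e\mu$ block of $A$ yields

$$
|A_{\mu e}|^2=A_{ee}A_{\mu\mu}-d_1d_2\,m_2m_3\,|U_{\tau1}|^2 .
$$

Applying the parallelogram law to $a_1^\alpha\pm ia_2^\alpha$ in Eq. (27) gives

$$
|A_{\alpha\alpha}|\ge d_{\min}\,\Delta\,\delta_\alpha^2,\qquad\delta_\alpha=\sqrt{m_3}\,|U_{\alpha3}|-\sqrt{m_2}\,|U_{\alpha2}|.
$$

For any Dirac phase, $\delta_e^2\delta_\mu^2\ge2.55\ {\rm meV}^2$ and $m_2m_3|U_{\tau1}|^2\le96.1\ {\rm meV}^2$. For $\Delta\ge20$, we then have $|A_{\mu e}|\ge1.33\ {\rm meV}\cdot\Delta\,d_{\min}$, that is,

$$
{\rm BR}(\mu\to e\gamma)\ge\frac{4.5\cdot10^{-31}}{\xi^2}\left(\frac{\rm TeV}{M_{\max}}\right)^2.\tag{32}
$$

In this regime, the MEG II limit requires $\xi\ge1.7\cdot10^{-9}\,{\rm TeV}/M_{\max}$.

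**Triplet NLOP.** Suppose now that $\Sigma_1^0$ is the NLOP. A triplet is the NLOP in half of the mass orderings covered by Ref. [6]. At leading order it decays into $FL\bar L$ through two doublet-exchange diagrams. The contact approximation is not adequate here, because $M_1\ge2M_\eta/3$.

Without the interference term, Eq. (22) gives

$$
\Gamma_0=\frac{|g_1|^2|g_F|^2M_1}{128\pi^3}\,\Phi,\qquad\Phi=\int_{r^2}^{x_1}dy\;\frac{y\,(1-y/x_1)^2\,(1-r^2/y)^2}{(1-y)^2}.\tag{33}
$$

For $r\to0$ and $x_1\ll1$, we find $\Phi\to x_1^2/12$, which reproduces the width used in Refs. [8,10,11].

The interference can be bounded for all couplings. Let $t$ and $u$ be the squared invariant masses of $F$ with each lepton, let $s$ be that of the lepton pair, and write $P_t=M_\eta^2-t$. Summed over spins and flavours, the squared amplitude is proportional to

$$
\frac{(M_1^2-t)(t-m^2)}{P_t^2}+\frac{(M_1^2-u)(u-m^2)}{P_u^2}+\frac{2\omega\,M_1m\,s}{P_tP_u},\qquad|\omega|=\frac{|{\rm Re}\,(g_1^\dagger g_F)^2|}{|g_1|^2|g_F|^2}\le1 .
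$$

At fixed $t$, the variable $s$ runs from $0$ to $\bar s=(M_1^2-t)(t-m^2)/t$. The first two terms therefore integrate to $2\int dt\,t\,\bar s^2/P_t^2$. Using $2/(P_tP_u)\le P_t^{-2}+P_u^{-2}$, the integral of the third is bounded in modulus by $M_1m\int dt\,\bar s^2/P_t^2$.

Now set $t=M_1m\,e^\vartheta$. The range of $\vartheta$ is symmetric, $\bar s=M_1^2+m^2-2M_1m\cosh\vartheta$ is even, and $P_t^{-2}$ is increasing. Pairing $\vartheta$ with $-\vartheta$, we get

$$
\int dt\,(t-M_1m)\frac{\bar s^2}{P_t^2}=M_1^2m^2\int_{\vartheta>0}d\vartheta\;\bar s^2\,(e^\vartheta-1)\left[\frac{e^\vartheta}{P_t^2(\vartheta)}-\frac{e^{-2\vartheta}}{P_t^2(-\vartheta)}\right]\ge0 .\tag{34}
$$

The interference is thus at most half of the other two terms, and

$$
\tfrac12\Gamma_0\le\Gamma_\Sigma\le\tfrac32\Gamma_0 .\tag{35}
$$

The function $\Phi$ increases with $x_1$ and decreases with $r$. At $x_1=1$ it equals $\frac12(1-r^4)-2r^2(1-r^2)-2r^4\ln r$, so that $\Phi\le0.3235$. Dropping the factor $(1-y)^{-2}$ and using $r^2/x_1\le1/4$ gives $\Phi\ge0.0134\,x_1^2>2.6\cdot10^{-3}$.

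Combining Eqs. (24), (33) and (35) with $M_1\le M_\eta$, we obtain

$$
\tau_\Sigma\ge\frac{0.78\ {\rm s}}{|g_1|^2}\,\frac{\rm TeV}{M_\eta}.\tag{36}
$$

We may instead eliminate $g_1$ through Eq. (4), which gives $\Gamma_0=|g_F|^2\tilde m_1M_\eta^2\Phi/(4\pi|\lambda''_\eta|v^2I)$. Here $m_2\le\tilde m_1\le\Delta\,m_{\rm tot}$ and $1/2\le I\le0.633$, so that

$$
1.2\cdot10^9\,{\rm s}\;\,\xi\;\le\;\tau_\Sigma\left(\frac{M_\eta}{\rm TeV}\right)^2\le\;5\cdot10^{12}\,{\rm s}\;\,|\lambda''_\eta|\,\frac{0.12}{\Omega_{\rm FI}h^2}.\tag{37}
$$

The upper bound shows that the triplet cannot be cosmologically stable if freeze-in supplies a sizeable part of the DM.

Finally, both $I$ and $J/I$ decrease with $x$, so $J(x_1)\ge J(1)=1/12$. Inserting Eq. (36) into Eqs. (10) and (30) gives

$$
\boxed{\;B_{\max}\;\ge\;5\cdot10^{-11}\left(\frac{1\ {\rm s}}{\tau_\Sigma}\right)^2\left(\frac{\rm TeV}{M_\eta}\right)^6\;}\tag{38}
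$$

This holds at every point with a triplet NLOP that fits the oscillation data and does not overproduce DM. The tension estimated for typical couplings in Ref. [8] therefore has a counterpart that no choice of phases or cancellations can evade, although the largest rate may be a $\tau$ decay.

Present $\mu\to e\gamma$ data already give a restriction that is independent of $z$:

- For $\Delta\ge20$, Eqs. (32) and (37) with $M_{\max}\le3M_\eta/2$ imply $\tau_\Sigma\ge1.3\ {\rm s}\,({\rm TeV}/M_\eta)^3$.
- For $\Delta<20$, Eq. (37) allows $\tau_\Sigma<1$ s only if $|\lambda''_\eta|<1.7\cdot10^{-8}(M_\eta/{\rm TeV})^2$.

Hence, for $M_\eta\le1$ TeV and $|\lambda''_\eta|\ge2\cdot10^{-8}$, no Yukawa couplings compatible with the oscillation data, Planck and MEG II give a triplet NLOP a lifetime below one second.

## 5 Conclusion

We have analysed the freeze-in scenario of Ref. [6] with the neutrino oscillation data imposed. For both DM candidates, a doublet NLOP admits explicit couplings that reproduce these data and the observed relic density, with negligible LFV and a lifetime below 0.1 s. For quartic couplings up to one, late doublet decays limit the DM mass to an estimated 0.4–2.5 TeV, depending on their size.

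The radiative LFV rates are governed by the single parameter $\xi$. Every point with $\xi\ge5\cdot10^{-7}$ satisfies their limits. For the fermion FIMP, we solved the neutrino constraints exactly and showed that the largest rate also has a lower bound with the same scaling. A triplet NLOP ties this rate to its lifetime through Eq. (38).

The parametrization of Eq. (27) is exact at one loop. The other results hold at leading order in the couplings and in $v/M_\eta$, so they are least accurate for the lightest spectra. We have not treated the late decay of a scalar singlet NLOP into a fermion FIMP. Thermal corrections and a dedicated BBN analysis would be needed to turn the lifetime bounds into precise exclusion contours.

## References

[1] Planck Collaboration, Astron. Astrophys. 641 (2020) A6.

[2] I. Esteban et al., JHEP 12 (2024) 216.

[3] DESI Collaboration, arXiv:2404.03002.

[4] E. Ma, Phys. Rev. D 73 (2006) 077301; Z. Tao, Phys. Rev. D 54 (1996) 5693.

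[5] L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, JHEP 03 (2010) 080; J. McDonald, Phys. Rev. Lett. 88 (2002) 091304.

[6] U. de Noyers and B. Herrmann, arXiv:2512.13563.

[7] J. A. Casas and A. Ibarra, Nucl. Phys. B 618 (2001) 171.

[8] E. Molinaro, C. E. Yaguna and O. Zapata, arXiv:1405.1259.

[9] J. L. Feng, A. Rajaraman and F. Takayama, Phys. Rev. Lett. 91 (2003) 011302. For an inert doublet decaying into singlet scalars, see G. Bélanger, A. Mjallal and A. Pukhov, arXiv:2205.04101.

[10] A. G. Hessler, A. Ibarra, E. Molinaro and S. Vogl, arXiv:1611.09540.

[11] R. Longas, A. Rivera and D. Suarez, arXiv:2609.21196.

[12] A. Ibarra, arXiv:hep-ph/0511136; A. Ibarra and G. G. Ross, Phys. Lett. B 591 (2004) 285.

[13] E. Ma and D. Suematsu, Mod. Phys. Lett. A 24 (2009) 583.

[14] L. Lavoura, Eur. Phys. J. C 29 (2003) 191; T. Toma and A. Vicente, arXiv:1312.2840.

[15] MEG II Collaboration, arXiv:2504.15711.

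[16] G. Bélanger, F. Boudjema, A. Goudelis, A. Pukhov and B. Zaldívar, arXiv:1801.03509.

[17] O. Lebedev and T. Toma, Phys. Lett. B 798 (2019) 134961; T. Bringmann, S. Heeba, F. Kahlhoefer and K. Vangsnes, JHEP 02 (2022) 110.

[18] S. Biondini and J. Ghiglieri, JCAP 03 (2021) 075; M. Becker, E. Copello, J. Harz and C. Tamarit, JCAP 03 (2025) 071.

[19] M. Cirelli, N. Fornengo and A. Strumia, Nucl. Phys. B 753 (2006) 178; T. Hambye, F.-S. Ling, L. Lopez Honorez and J. Rocher, JHEP 07 (2009) 090.

[20] M. Kawasaki, K. Kohri, T. Moroi and Y. Takaesu, Phys. Rev. D 97 (2018) 023502; V. Poulin, J. Lesgourgues and P. D. Serpico, arXiv:1610.10051.
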